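\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\EE}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Gaussian Bounds for Resilient Functions via a Logistic Fit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mossel (2017) proved that the expected product of $\ell$ resilient functions
of correlated inputs exceeds the corresponding Gaussian optimum by at most
$\eps$. His proof uses a decision tree to reduce to the theorem for functions
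of low influence.

We give a short direct proof that uses neither the tree nor the low influence
theorem. Each function is replaced by the logistic function of a polynomial,
and one application of Lindeberg's method finishes the argument. The proof
needs resilience only against $\mathrm{poly}(1/\eps)$ coordinates, where the
original needed exponentially many. Mossel's theorem on intersecting Fourier
supports follows in a few lines.
\end{abstract}

\section{Introduction}

The Majority is Stablest Theorem~\cite{MOO} and its extension to several
functions on correlated spaces~\cite{M10} bound a discrete correlation by the
value of a Gaussian optimization problem. Both assume that the functions have
small influences. Mossel~\cite{M20} showed that it is enough that no small set
of coordinates can bias them. This paper gives a simpler proof of his theorem.
We start with the two hypotheses.

\begin{definition}
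Let $X_1,\dots,X_n$ be independent with values in a finite set $\Omega$, and
let $f:\Omega^n\to\bbR$. The \emph{influence} of coordinate $i$ is
$I_i(f)=\EE[(f-\EE_i f)^2]$, where $\EE_i$ averages over $X_i$. The function
$f$ is \emph{$(r,\alpha)$-resilient} if
\[
\big|\EE[f\mid X_S]-\EE[f]\big|\le\alpha
\]
almost surely for every $S\subseteq[n]$ with $|S|\le r$. Here
$X_S=(X_i:i\in S)$.
\end{definition}

\subsection{Main Results}

\begin{theorem}[\cite{M20}, informal statement]
Let the inputs of $f^{(1)},\dots,f^{(\ell)}:\Omega^n\to[0,1]$ be drawn,
independently in each coordinate, from a distribution $\cP$ on $\Omega^\ell$
with correlation $\rho(\cP)<1$. If all the functions are
$(r(\eps),\eps/(4\ell))$-resilient, then their expected product is at most
$\eps$ plus the supremum of the same quantity over $[0,1]$-valued Gaussian
functions with the same means.
\end{theorem}

The formal statement is Theorem~\ref{thm:main}. For fixed $\cP$ we obtain
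$r=\eps^{-O(1)}$, while the value in~\cite{M20} is
$\exp(O(\eps^{-1}\log^2(1/\eps)))$. The same proof gives the low influence
bound of~\cite{M10} with a polynomial threshold (Remark~\ref{rem:low}). It
also gives the two function results of~\cite{M20} (Theorem~\ref{thm:two}).

\subsection{An Example}

Consider the following function from~\cite{M20}. Let $x$ be uniform in
$\{-1,1\}^n$ with $n$ large and even, let $s=(x_2+\dots+x_n)/\sqrt{n-1}$, and
let $f=1(x_1s>0)$. This function is resilient, although $I_1(f)=1/4$.

A polynomial approximating $f$ within $\delta$ in $L^2$ needs degree a power
of $1/\delta$, because the Fourier tail of majority decays
slowly~\cite[Chapter 5]{OD}. On Gaussian inputs such a polynomial also leaves
$[0,1]$. Now put
\[
\sigma(t)=\frac1{1+e^{-t}} .
\]
For large $c$ the function $\sigma(cx_1s)$ approximates $f$, and the
polynomial inside has degree two. If we fix $x_1$ and make the other
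coordinates Gaussian, we get a function with values in $[0,1]$ and mean $1/2$.
The Gaussian bound applies to it as it stands.

A general $f$ is not close to any function of this kind. However, we only need
to match its low degree coefficients, and that is always possible.

\subsection{Motivation}

The proof in~\cite{M20} smooths the functions with a noise operator, builds a
common decision tree whose leaves mostly have low influences, and quotes the
theorem of~\cite{M10} at the leaves. Most of the work is inside that theorem;
see~\cite{HHM} for a full account. Its proof adds noise, truncates the degree,
and applies Lindeberg's method to mollified test functions. It then shows that
the resulting Gaussian polynomials stay near $[0,1]$, and clips them.

Here a single lemma, proved by taking two inner products, removes the need for
the noise operator, the tree, the truncation, the mollification and the
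clipping. What remains is Taylor's formula and two standard estimates. The
earlier proof uses these too, and we include proofs of both estimates.

\subsection{Proof Ideas}

Let $d$ be of order $\log(1/\eps)$, and let $H$ be the set of coordinates that
have large influence on the degree $d$ parts of the functions.
\begin{itemize}
\item We fit $\sigma(p)$ to each $f$ by logistic regression with a quadratic
penalty. The monomials allowed in $p$ are those of degree at most $d$ and
those in the variables of $H$. The fit nearly preserves the expected product
and the conditional means given $X_H$.
\item Since $\sigma$ is increasing, $p$ inherits small influences outside $H$.
\item Since $\sigma$ is smooth, the coordinates outside $H$ can be made
Gaussian. Since $0\le\sigma\le1$, the result is admissible in the Gaussian
problem for each value of $X_H$.
\end{itemize}
The replacement error is bounded only on average over $X_H$. We therefore
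never examine the influences of a restriction, and $H$ is chosen just once.

\subsection{Context and Related Work}

The main theorem is due to Mossel~\cite{M20}, who built on the use of
resilience in~\cite{HHM}. The case of the noise stability of one function on
the cube was found earlier by O'Donnell, Servedio, Tan and Wan, and written up
by Jones~\cite{Jones}. That proof also combines a decision tree with a low
influence theorem.

For two functions of low influence there are other approaches. De, Mossel and
Neeman~\cite{DMN16} prove Majority is Stablest by induction on the dimension.
Eldan, Mikulincer and Raghavendra~\cite{EMR} prove it with polynomial error by
stochastic calculus, and ask whether their method extends to the setting
of~\cite{M10}. Wang~\cite[Theorem 3.1]{Wang} uses a diffusion to get
polynomial error for two functions on finite correlated spaces. (That paper
also treats two-party simulation with larger output alphabets. We have not
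compared its method for that problem with ours.)

The idea of imitating the low degree statistics of a bounded function by a
clipped polynomial is not new. It appears in work of Trevisan, Tulsiani and
Vadhan~\cite{TTV} and of De, Diakonikolas, Feldman and Servedio~\cite{DDFS}.
Closest to our use, De, Mossel and Neeman~\cite{DMN18} construct such
functions by boosting in order to preserve noise correlations in Gaussian
space. For approximation by entropy maximization see Lee~\cite{Lee}. What we
add is the observation that the penalized logistic fit controls each influence
(Lemma~\ref{lem:fit}), and its use in place of the steps listed above.

The replacement step is Lindeberg's method in the form of~\cite{MOO,M10}.
Setting aside all influential coordinates at once and treating the rest by
hypercontractivity goes back to Friedgut~\cite{Friedgut}.

\subsection{Paper structure}

Section~\ref{sec:prelim} contains the notation and the two standard estimates.
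The Boolean case is no shorter than the general one, so
Section~\ref{sec:general} proves the main theorem directly. These two sections
rely on no outside result. Section~\ref{sec:two} treats two functions, and
quotes Borell's theorem to identify the Gaussian optimum.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup}

Let $\ell\ge2$ and let $\cP$ be a distribution on $\Omega^\ell$ with marginals
$\pi_1,\dots,\pi_\ell$. Let $\pi_*$ be the least nonzero value of
$\pi_j(\omega)$. We assume $\pi_*\le1/2$, since otherwise all inputs are
deterministic and the results are trivial. The \emph{columns}
$X_i=(X_i^{(1)},\dots,X_i^{(\ell)})$, $i\in[n]$, are independent samples from
$\cP$. The function $f^{(j)}$ is evaluated on the \emph{row}
$X^{(j)}=(X^{(j)}_1,\dots,X^{(j)}_n)$. For $F=(f^{(1)},\dots,f^{(\ell)})$ put
\[
\langle F\rangle_\cP=\EE\Big[\prod_{j=1}^\ell f^{(j)}(X^{(j)})\Big].
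\]
The vectors $\EE[F]$ and $\EE[F\mid X_H]$ are defined entrywise. As the
columns are independent, the $j$th entry of $\EE[F\mid X_H]$ is
$\EE[f^{(j)}\mid X^{(j)}_H]$.

\begin{definition}
The \emph{correlation} $\rho(\cP)$ is the least $\rho\ge0$ such that
$|\Cov[u,v]|\le\rho\sqrt{\Var[u]\Var[v]}$ whenever $u$ is a function of one
entry of $X_1$ and $v$ is a function of its other entries.
\end{definition}

For each $j$, extend the function $1$ to an orthonormal basis of $L^2(\pi_j)$.
Identify a symbol in row $j$ with the vector of values of the nonconstant
basis functions. Then each $X_i^{(j)}$ is a centered vector with identity
covariance. Let $G_1,\dots,G_n$ be centered Gaussian columns with the same
covariance as $X_1$, independent of each other and of $X$. This is the
Gaussian version of $\cP$ constructed in~\cite{M10} and used in~\cite{M20}.
(Matching the moments of the indicators $1(X_i^{(j)}=\omega)$ gives the same
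object, up to an affine change of coordinates in each row.) For
$\mu\in[0,1]^\ell$ define
\[
\Gamma(\mu)=\sup\ \EE\Big[\prod_{j=1}^\ell\phi^{(j)}(G^{(j)})\Big],
\]
where the supremum is over all $n$ and all measurable $[0,1]$-valued
$\phi^{(j)}$ with mean $\mu_j$. Scaling down either $\phi^{(j)}$ or
$1-\phi^{(j)}$ changes the mean to any $\nu_j\in[0,1]$, and moves the function
by $|\mu_j-\nu_j|$ in $L^1$. Hence
\begin{equation}\label{eq:lip}
|\Gamma(\mu)-\Gamma(\nu)|\le\sum_j|\mu_j-\nu_j| .
\end{equation}

Expanding in the product basis writes each function of a row uniquely as a
\emph{multilinear} polynomial $q$, meaning one that is affine in each of its
$n$ vector arguments. Let $q_S$ be the sum of the terms that involve exactly
the arguments in $S$. Then
\[
D_iq:=q-\EE_iq=\sum_{S\ni i}q_S,\qquad
\EE[q\mid X_H]=\sum_{S\subseteq H}q_S .
\]
A \emph{hybrid} is obtained from $X$ by replacing $X_i$ with $G_i$ for a fixed
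set of indices $i$. The monomials of a row are orthonormal under every hybrid.
So the $q_S$ are orthogonal, and $\|q\|_2$ is the same for all hybrids.

\subsection{Two Standard Estimates}

The first estimate is from~\cite{M10}. The second is Bonami's
lemma~\cite{Bonami}, with the usual inductive proof; see~\cite[Chapter 9]{OD}.

\begin{lemma}\label{lem:decay}
Suppose $\rho(\cP)\le\rho\le1$. Let $u$ be a function of $X^{(j)}$ with
$u_S=0$ for all $|S|\le d$, and let $v$ be a function of the other rows. Then
$|\EE[uv]|\le\rho^d\|u\|_2\|v\|_2$.
\end{lemma}

\begin{proof}
Let $T$ map a function of $X_1^{(j)}$ to its conditional expectation given the
other entries of $X_1$. The self-adjoint operator $T^*T$ fixes constants, and
its eigenvalues on centered functions lie in $[0,\rho^2]$. Taking tensor
powers gives $\|T^{\otimes n}u\|_2^2\le\sum_S\rho^{2|S|}\|u_S\|_2^2$. Now
apply Cauchy--Schwarz to $\EE[uv]=\EE[v\,T^{\otimes n}u]$.
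\end{proof}

\begin{lemma}\label{lem:bonami}
Let $K=4/\pi_*$. A multilinear polynomial $q$ of degree at most $d$ in one row
of a hybrid satisfies $\|q\|_4^2\le K^d\|q\|_2^2$. Consequently
$\EE|q|^3\le\|q\|_2\|q\|_4^2\le K^d\|q\|_2^3$.
\end{lemma}

\begin{proof}
A linear form $g$ in a single argument has $\EE g^4\le\pi_*^{-2}(\EE g^2)^2$.
Indeed, $g^2\le\EE g^2/\pi_*$ if the argument is discrete, and
$\EE g^4=3(\EE g^2)^2$ if it is Gaussian.

We use induction on $n$, the cases $n=0$ and $d=0$ being trivial. Write
$q=a+b$ with $b=D_nq=\sum_kc_kz_k$, where the $z_k$ are the components of the
last argument. The polynomials $a$ and $c_k$ do not involve that argument, and
$\deg c_k\le d-1$. Thus
\[
\|b\|_4^2\le\pi_*^{-1}\Big\|\sum_kc_k^2\Big\|_2
\le\pi_*^{-1}\sum_k\|c_k\|_4^2\le\tfrac14K^d\|b\|_2^2 .
\]
Since $\EE[a^3b]=0$ and $4ab^3\le2a^2b^2+2b^4$,
\[
\EE q^4\le\EE[a^4+8a^2b^2+3b^4]\le\big(\|a\|_4^2+4\|b\|_4^2\big)^2
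\le K^{2d}\|q\|_2^4 .\qedhere
\]
\end{proof}

\section{The general case}\label{sec:general}

\subsection{Our Results}

From now on assume $\rho(\cP)\le\rho<1$. Let $0<\eps\le1$ (larger errors are
trivial), and put
\begin{equation}\label{eq:r}
r=\Big(\frac{10\ell}{\eps}\Big)^{50\ln(1/\pi_*)/(1-\rho)} .
\end{equation}

\begin{theorem}\label{thm:main}
If $f^{(1)},\dots,f^{(\ell)}:\Omega^n\to[0,1]$ are
$(r,\eps/(4\ell))$-resilient, then
\[
\langle F\rangle_\cP\le\Gamma(\EE[F])+\eps .
\]
\end{theorem}

This contains~\cite[Theorem 4.4]{M20}, including its quantitative part. There,
for $\eps\le1/2$ and some absolute constant $C$, the resilience hypothesis is
imposed on sets of size up to
\[
\frac{4\ell^2\ln(\ell/\eps)}{(1-\rho)\eps^2}
\left(\frac{\ell^{5/2}}{(1-\rho^2)\eps}\right)^{
C\frac{\ell\ln(\ell/\eps)\ln(1/\pi_*)}{(1-\rho)\eps}} .
\]
With $C=100$ this is at least $r$, because
$10\ell/\eps\le(\ell^{5/2}/\eps)^2$.

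We prove the following bound for arbitrary functions. Theorem~\ref{thm:main}
follows at once, since resilience and~\eqref{eq:lip} give
$\Gamma(\EE[F\mid X_H])\le\Gamma(\EE[F])+\eps/4$.

\begin{theorem}\label{thm:cond}
For any $f^{(1)},\dots,f^{(\ell)}:\Omega^n\to[0,1]$ there is a set
$H\subseteq[n]$ with $|H|\le r$ and
\[
\langle F\rangle_\cP\le\EE\big[\Gamma(\EE[F\mid X_H])\big]+\eps/2 .
\]
\end{theorem}

\subsection{The logistic fit}

The function $\sigma(t)=1/(1+e^{-t})$ is increasing and takes values in
$[0,1]$. Its first three derivatives are $\sigma'=\sigma(1-\sigma)$,
$\sigma'(1-2\sigma)$ and $\sigma'(1-6\sigma')$. All are at most $1$ in
absolute value.

\begin{lemma}\label{lem:fit}
Fix a row of $X$ and a family $\cS$ of subsets of $[n]$. Let
$\Pi q=\sum_{S\in\cS}q_S$. For every $[0,1]$-valued function $f$ of this row
and every $\delta>0$, there is a polynomial $p=\Pi p$ such that
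\[
\|\Pi(f-\sigma(p))\|_2\le\delta
\qquad\text{and}\qquad
\|D_ip\|_2\le\delta^{-2}\|D_i\Pi f\|_2\quad\text{for all }i .
\]
\end{lemma}

\begin{proof}
Let $p$ minimize
\[
\EE\big[\ln(1+e^p)-fp\big]+\tfrac12\delta^2\|p\|_2^2
\]
over the range of the orthogonal projection $\Pi$. A minimizer exists because
this space has finite dimension and the first term is nonnegative. At the
minimizer the gradient vanishes:
\begin{equation}\label{eq:stat}
\Pi(f-\sigma(p))=\delta^2p .
\end{equation}

Take the inner product of~\eqref{eq:stat} with $p$. Since $0\le f\le1$, for
either sign of $p$ we have $(f-\sigma(p))p\le|p|\,\sigma(-|p|)\le|p|e^{-|p|}\le1$.
So $\delta^2\|p\|_2^2\le1$, and both sides of~\eqref{eq:stat} have norm at
most $\delta$.

Next take the inner product of~\eqref{eq:stat} with $D_ip$, which also lies in
the range of $\Pi$. As $\EE_iD_ip=0$ and $\sigma$ is increasing,
\[
\EE[\sigma(p)D_ip]=\EE\big[(\sigma(p)-\sigma(\EE_ip))(p-\EE_ip)\big]\ge0 .
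\]
Therefore
$\delta^2\|D_ip\|_2^2\le\EE[fD_ip]=\EE[(D_i\Pi f)(D_ip)]
\le\|D_i\Pi f\|_2\|D_ip\|_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cond}}

With $K=4/\pi_*$ as before, set
\[
\delta=\frac{\eps}{10\ell},\qquad
d=\Big\lceil\frac{\ln(1/\delta)}{1-\rho}\Big\rceil,\qquad
\tau=\Big(\frac{\delta^7}{\ell^3dK^d}\Big)^2 ,
\]
so that $\rho^d\le\delta$. Define
\[
w_i=\sum_{j=1}^\ell\ \sum_{S\ni i,\ |S|\le d}\|f^{(j)}_S\|_2^2,\qquad
H=\{i:w_i>\tau\}.
\]
By orthogonality $\sum_iw_i\le\ell d$. Using $\ell\le1/\delta$,
$d^3\le8^d\le K^d$ and $K\le\pi_*^{-3}$, we get
\begin{equation}\label{eq:size}
|H|\le\ell d/\tau=\ell^7d^3K^{2d}\delta^{-14}
\le\delta^{-21}\pi_*^{-9d}\le r .
\end{equation}
The last step holds because $d\le2\ln(1/\delta)/(1-\rho)$ and
$21\le32\ln(1/\pi_*)$.

\paragraph{Step 1: Fitting.}
Apply Lemma~\ref{lem:fit} to each $f^{(j)}$ with
\[
\cS=\{S:\ |S|\le d\ \text{ or }\ S\subseteq H\}.
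\]
Call the resulting polynomial $p^{(j)}$, and let $h^{(j)}=\sigma(p^{(j)})$.
The difference $u=f^{(j)}-h^{(j)}$ has $\|\Pi u\|_2\le\delta$. Since $\cS$
contains every subset of $H$,
\begin{equation}\label{eq:means}
\big\|\EE[f^{(j)}-h^{(j)}\mid X_H]\big\|_2\le\delta .
\end{equation}
The remainder $u-\Pi u$ has norm at most $1$ and no terms of degree at most
$d$. By Lemma~\ref{lem:decay}, $|\EE[uv]|\le\delta+\rho^d\le2\delta$ for every
$[0,1]$-valued function $v$ of the other rows. Changing one factor at a time
gives
\begin{equation}\label{eq:prod}
\Big|\langle F\rangle_\cP-\EE\prod_jh^{(j)}(X^{(j)})\Big|\le2\ell\delta .
\end{equation}
Finally, let $i\notin H$. Every member of $\cS$ containing $i$ has size at
most $d$. So Lemma~\ref{lem:fit} yields
\begin{equation}\label{eq:inf}
\deg D_ip^{(j)}\le d,\qquad
\sum_j\|D_ip^{(j)}\|_2^3\le\delta^{-6}w_i^{3/2}\le\delta^{-6}\sqrt\tau\,w_i .
\end{equation}

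\paragraph{Step 2: Replacement.}
For a hybrid $Z$ write $P(Z)=(p^{(j)}(Z^{(j)}))_{j\le\ell}$. Let $Y$ be the
hybrid with $Y_i=X_i$ for $i\in H$ and $Y_i=G_i$ otherwise. Let
$\Psi:\bbR^\ell\to\bbR$ be either $\prod_j\sigma(t_j)$ or a single factor
$\sigma(t_j)$. We claim that
\begin{equation}\label{eq:lind}
\EE\Big|\EE\big[\Psi(P(X))-\Psi(P(Y))\mid X_H\big]\Big|\le\delta .
\end{equation}

Pass from $X$ to $Y$ one column at a time. Consider consecutive hybrids $Z$
and $Z'$, which differ in a column $i\notin H$. We have $P(Z)=A+B$ and
$P(Z')=A+B'$, where $A$ does not involve column $i$, and $B_j,B'_j$ are the
values of $D_ip^{(j)}$ on $Z,Z'$. Condition on all the other columns, which
include $X_H$. Then $A$ is constant, and $B,B'$ are the images of $X_i,G_i$
under the same linear map. Thus $B$ and $B'$ have the same first and second
conditional moments.

Expand $\Psi$ to second order around $A$. The Taylor polynomials cancel in
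conditional expectation. The third partial derivatives of $\Psi$ are at most
$1$ in absolute value, so the remainder at $A+B$ is at most
$\frac16(\sum_j|B_j|)^3\le\frac{\ell^2}6\sum_j|B_j|^3$, and likewise at
$A+B'$. By Lemma~\ref{lem:bonami} and~\eqref{eq:inf}, column $i$ contributes
at most
\[
\frac{\ell^2}{6}\sum_j\EE\big[|B_j|^3+|B'_j|^3\big]
\le\ell^2K^d\delta^{-6}\sqrt\tau\,w_i=\frac{\delta\,w_i}{\ell d}
\]
to the left side of~\eqref{eq:lind}. Summing over $i\notin H$ proves the claim.

\paragraph{Step 3: Conclusion.}
For each value of $X_H$, the variable $\sigma(p^{(j)}(Y^{(j)}))$ is a
$[0,1]$-valued function of $G^{(j)}$ alone. Let $\nu_j=\nu_j(X_H)$ be its
conditional mean. By the definition of $\Gamma$,
\[
\EE\Big[\prod_j\sigma(p^{(j)}(Y^{(j)}))\ \Big|\ X_H\Big]\le\Gamma(\nu).
\]
So~\eqref{eq:prod} and~\eqref{eq:lind} for the product give
$\langle F\rangle_\cP\le\EE[\Gamma(\nu)]+(2\ell+1)\delta$. Also,
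\eqref{eq:means} and~\eqref{eq:lind} for a single factor give
$\EE\big|\nu_j-\EE[f^{(j)}\mid X_H]\big|\le2\delta$. By~\eqref{eq:lip},
\[
\langle F\rangle_\cP\le\EE\big[\Gamma(\EE[F\mid X_H])\big]+(4\ell+1)\delta ,
\]
and $(4\ell+1)\delta\le\eps/2$. This proves Theorem~\ref{thm:cond}, and with
it Theorem~\ref{thm:main}. \qed

\begin{remark}\label{rem:low}
If $I_i(f^{(j)})\le1/r$ for all $i$ and $j$, then $w_i\le\ell/r\le\tau$
by~\eqref{eq:size}, so $H$ is empty. Hence
$\langle F\rangle_\cP\le\Gamma(\EE[F])+\eps/2$. This is the low influence
bound of~\cite{M10}, with a threshold polynomial in $\eps$.
\end{remark}

\begin{remark}
The estimates \eqref{eq:means}, \eqref{eq:prod} and~\eqref{eq:lind} are
two-sided, and~\eqref{eq:lip} also holds when the supremum in $\Gamma$ is
replaced by an infimum. The same proof therefore gives the matching lower
bounds.
\end{remark}

\section{Two Functions and Their Fourier Supports}\label{sec:two}

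Let $\ell=2$ and $F=(f,g)$. With $\Phi$ the standard normal distribution
function, define
\[
J_\rho(a,b)=\int_0^a
\Phi\Big(\frac{\Phi^{-1}(b)-\rho\,\Phi^{-1}(t)}{\sqrt{1-\rho^2}}\Big)\,dt .
\]
This is the probability that two standard Gaussians with correlation $\rho$
lie below $\Phi^{-1}(a)$ and $\Phi^{-1}(b)$ respectively, so it is symmetric
in $a$ and $b$. The integrand lies in $[0,1]$ and is nonincreasing in $t$.
Hence $J_\rho$ is concave and $1$-Lipschitz in each variable separately.

\begin{theorem}[Borell~\cite{Borell}]
Let $0\le\rho<1$. Let $N,M$ be jointly Gaussian vectors in $\bbR^k$, each
standard, with $\EE[MN^{\top}]=\rho I$. For all measurable
$\phi,\psi:\bbR^k\to[0,1]$,
\[
\EE[\phi(N)\psi(M)]\le J_\rho\big(\EE[\phi(N)],\EE[\psi(M)]\big).
\]
\end{theorem}

It follows that $\Gamma\le J_\rho$. Indeed, $\rho(\cP)\le\rho$ gives
$\EE[G^{(2)}(G^{(1)})^{\top}]=\rho Q$ for a matrix $Q$ of operator norm at
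most $1$. So $(G^{(1)},G^{(2)})$ has the law of
$(N,\,QM+(I-QQ^{\top})^{1/2}W)$, where $W$ is an independent standard
Gaussian vector. Average the second function over $W$ and apply the theorem.

\begin{definition}[\cite{M20}]
Let $\supp_{(r,\beta)}(f)$ be the union of the sets $S$ with $0<|S|\le r$ and
$\|f_S\|_2\ge\beta$. The functions $f$ and $g$ are
\emph{$(r,\beta)$-cross-resilient} if $\supp_{(r,\beta)}(f)$ and
$\supp_{(r,\beta)}(g)$ are disjoint.
\end{definition}

\begin{theorem}\label{thm:two}
Let $r$ be given by~\eqref{eq:r} with $\ell=2$, and let $\beta=2^{-r/2}\eps/4$.
Let $f,g:\Omega^n\to[0,1]$. Suppose that $f$ is $(r,\eps/2)$-resilient, or
that $f$ and $g$ are $(r,\beta)$-cross-resilient. Then
\[
\EE[f(X^{(1)})g(X^{(2)})]\le J_\rho(\EE[f],\EE[g])+\eps .
\]
\end{theorem}

\begin{proof}
Take $H$ from Theorem~\ref{thm:cond}. We first find disjoint sets
$A,B\subseteq H$ with
\[
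\big\|\EE[f\mid X_H]-\EE[f\mid X_A]\big\|_2+
\big\|\EE[g\mid X_H]-\EE[g\mid X_B]\big\|_2\le\eps/2 .
\]
Under the first hypothesis take $A=\emptyset$ and $B=H$. Under the second take
$A=H\cap\supp_{(r,\beta)}(f)$ and $B=H\cap\supp_{(r,\beta)}(g)$. Each
difference is then a sum of at most $2^r$ orthogonal terms of norm less than
$\beta$, so it has norm at most $\eps/4$.

Theorem~\ref{thm:cond}, the bound $\Gamma\le J_\rho$ and the Lipschitz
property now give
\[
\EE[f(X^{(1)})g(X^{(2)})]
\le\EE\big[J_\rho\big(\EE[f\mid X_A],\EE[g\mid X_B]\big)\big]+\eps .
\]
The two arguments of $J_\rho$ are independent. Jensen's inequality in each
variable finishes the proof.
\end{proof}

For $\rho$-correlated uniform bits we have $\rho(\cP)=\rho$ and
$\|f_S\|_2=|\hat f(S)|$. So if $f$ and $g$ exceed the Gaussian bound by more
than $\eps$, then there are intersecting sets $S,T$ of size at most $r$ with
$|\hat f(S)|\ge\beta$ and $|\hat g(T)|\ge\beta$. This
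recovers~\cite[Theorem 5.2]{M20}, where the bound on the size of the sets is
doubly exponential in a power of $1/\eps$.

\end{document}
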